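\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\brk}{{\breve k}}
\newcommand{\bx}{{\mathbf x}}
\newcommand{\by}{{\mathbf y}}
\newcommand{\CO}{\mathcal O}
\newcommand{\CT}{\mathcal T}
\newcommand{\CH}{\mathcal H}
\newcommand{\CA}{\mathcal A}
\newcommand{\tW}{\widetilde W}
\newcommand{\tSigma}{\widetilde\Sigma}
\newcommand{\dz}{{\dot z}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\cind}{c-ind}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Intertwining by counting points]{Intertwining of deep level Deligne-Lusztig representations by counting points}
\author{Claude}
\date{Autonomous unpublished manuscript}

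\begin{abstract}
In this paper, we give a short proof of the formula of Liu, Nie and Yu for the intertwining of deep level Deligne-Lusztig representations of convex type. We write the intertwining number as an $\ell$-adic limit of traces on finite Hecke bimodules, and evaluate the limit by two identities between averaging idempotents and an orbit count. The argument is the same for all characters and all residue fields. It also shows that the representations do not depend on the convex Borel subgroup.
\end{abstract}
\maketitle

\section{Introduction}

Consider a connected reductive group $G$, with center $Z$, over a non-archimedean local field $k$. Let $\brk$ be the completed maximal unramified extension of $k$, and $F$ its Frobenius automorphism. We fix an unramified elliptic maximal torus $T\subseteq G$ with integral model $\CT$, and an $F$-fixed point $\bx$ of its apartment. Let $K\subseteq G(\brk)$ be the parahoric subgroup at $\bx$, and let $W_\bx$ be the Weyl group of $K$, viewed inside the Iwahori-Weyl group $\tW$.

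Fix an integer $r\geq0$. Generalizing \cite{DL76}, Lusztig's construction \cite{Lu79,Lu04,CI21} takes a character $\phi$ of $T(k)$ of depth at most $r$ and a Borel subgroup $B\supseteq T$ over $\brk$, and produces a virtual representation
\[R_B(\phi)\]
of $Z^FK^F$. Scalar products of these deep level Deligne-Lusztig representations were computed for generic $\phi$ in \cite{Lu04,CI21}, in the Coxeter case under a bound on the residue field in \cite{DI24}, and for $\phi$ with a Howe factorization in \cite{Chan24}. Recently Liu, Nie and Yu \cite{LNY26b}, building on \cite{LNY26a}, determined the intertwining of $R_B(\phi)$ by all of $G(k)$ for every $\phi$, when $B$ is convex in the sense of \cite{IN25} (see \S\ref{subsec:convex}). Such Borel subgroups always exist by \cite{NTY25}.

\subsection{The main results}
Our aim is a simpler proof of their formula. For $w\in G(k)$ choose $z_w\in\tW$ with $w\in Kz_wK$. For virtual representations $\rho,\rho'$ of $K^F$ put
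\[I_w(\rho,\rho')=\Hom_{K^F\cap{}^wK^F}(\rho,{}^w\rho'),\]
whose dimension is defined by bilinearity.

\begin{theorem}\label{main}
Let $B,B'\supseteq T$ be convex Borel subgroups, and let $\phi,\phi'$ be characters of $T(k)$ of depth at most $r$. Then, for every $w\in G(k)$,
\[\dim I_w(R_B(\phi),R_{B'}(\phi'))=\bigl|\{z\in(W_\bx z_wW_\bx)^F;\ {}^z\phi'|_{\CT(\CO_k)}=\phi|_{\CT(\CO_k)}\}\bigr|.\]
\end{theorem}

The case $(B',\phi')=(B,\phi)$ is \cite[Theorem 1.1]{LNY26b}. Allowing two pairs costs nothing in our proof, and for $w=1$ it shows that $R_B(\phi)-R_{B'}(\phi)$ has norm zero. Thus we get the following.

\begin{corollary}[cf. {\cite[Corollary 1.2]{LNY26b}}]\label{Mackey}
The virtual representation $R(\phi)=R_B(\phi)$ is the same for all convex $B$. Its scalar product with itself on $K^F$ is the order of the stabilizer of $\phi|_{\CT(\CO_k)}$ in $W_\bx^F$.
\end{corollary}

Both applications to supercuspidal representations in \cite{LNY26b} follow from Theorem \ref{main} with no further geometry.

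\begin{theorem}[{\cite[Theorems 1.3 and 1.4]{LNY26b}}]\label{cusp}
If $\rho=\pm R(\phi)$ is a genuine representation, then $\pi(\phi)=\cind_{Z^FK^F}^{G(k)}\rho$ is a finite direct sum of irreducible supercuspidal representations. If $\phi|_{\CT(\CO_k)}$ has trivial stabilizer in the image of $\tW^F$ in the finite Weyl group, then one of $\pm R(\phi)$ is genuine and $\pi(\phi)$ is irreducible.
\end{theorem}

\subsection{The strategy and organization}
The proof in \cite{LNY26b} starts from the depths of $\phi$ along the coroots. Using commutator estimates from \cite{LNY26a}, it builds a subgroup with a multiplicative local system, and from these a second construction of $R_B(\phi)$. A first vanishing theorem, based on the cross-sections of \cite{NTY25} and the fibrations of \cite{IN25}, compares the two constructions. A second one is needed to compute the intertwining. That method also compares complexes, whereas ours only sees Euler characteristics.

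We use none of these ingredients. Instead we count points of Lusztig's varieties over $\mathbb F_{q^n}$, for $n$ such that $T$ splits in degree $n$. There are four steps.
\begin{enumerate}
\item The intertwining number is the $\ell$-adic limit, as $n$ becomes highly divisible, of the trace of an explicit operator $\Theta$ on a Hecke bimodule $\CH$.
\item By convexity, $\Theta$ is nilpotent modulo a subspace $\CH^\flat$.
\item Each Bruhat cell contributes at most one dimension to $\CH^\flat$.
\item The diagonal entries of $\Theta$ on $\CH^\flat$ tend to $0$ or $1$.
\end{enumerate}
The only inputs are Lang's theorem, the Lefschetz trace formula with the basic properties of $\ell$-adic cohomology, and standard facts on parahoric subgroups.

Several ideas are borrowed. The variety whose points we count goes back to \cite[\S6]{DL76}, and was adapted to intertwining in \cite{LNY26a}. In depth zero, expressing point counts as traces on Hecke algebras is due to Lusztig \cite{Lu78}; see also \cite{DM85}. The space $\CH^\flat$ is modeled on the induction functors of Dat \cite{Dat09} and of Crisp, Meir and Onn \cite{CMO}, and step (3) adapts a computation made in \cite[\S3]{CMO} for $\mathrm{GL}_n$ over a finite local ring. The orbit count in step (4) is the one behind the Brauer homomorphism, and it replaces the torus action of \cite[\S6]{DL76}. The main new point is step (2), which connects these circles of ideas.

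We fix notation in \S\ref{sec:pre}. Step (1) is done in \S\ref{sec:inter}, steps (2) and (3) in \S\ref{sec:red}, and step (4) in \S\ref{sec:dim}, where Theorem \ref{main} is proved. In \S\ref{sec:cusp} we deduce Theorem \ref{cusp}.

\section{Preliminaries}\label{sec:pre}
Write $\mathbb F_q$ for the residue field of $k$. Choose a prime $\ell\nmid q$ and put $\Lambda=\overline{\mathbb Q}_\ell$. Algebraic groups over $\brk$ are identified with their groups of $\brk$-points.

\subsection{Moy-Prasad subgroups}
Let $\Phi$ be the root system of $T$, with root subgroups $G^\alpha$. Let $N_T$ be the normalizer of $T$, so that $\tW=N_T/\CT(\CO_\brk)$. We call $\Psi\subseteq\Phi$ \emph{unipotent} if it lies in a positive system and contains every root which is a sum of two of its elements. Then $U_\Psi=\prod_{\alpha\in\Psi}G^\alpha$ is a group. For a subgroup $J\subseteq G$ we put
\[J_\Psi=J\cap U_\Psi .\]

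Let $\CA$ be the apartment of $T$. For $\by\in\CA$ and $s\in\{0,0+,r+\}$ let $G_{\by,s}$ be the Moy-Prasad subgroup. Its intersection with $T$ does not depend on $\by$. Its intersection with $G^\alpha$ is the union of the subgroups attached to the affine roots $f$ with gradient $\alpha$ and $f(\by)\geq s$. By an Iwahori subgroup we always mean $G_{\by,0}$ with $\by$ in an open alcove of $\CA$. Put
\[K=G_{\bx,0},\qquad K^+=G_{\bx,0+},\qquad K^{r+}=G_{\bx,r+},\qquad G_r=K/K^{r+}.\]
For a subgroup $J\subseteq G$ we write $J_r$ for the image of $J\cap K$ in $G_r$. Up to perfection, which affects neither points nor cohomology, $G_r$ is a connected affine algebraic group over $\overline{\mathbb F}_q$ with Frobenius map $F$, and $T_r$ is a connected commutative subgroup.

We use the following standard facts, in which $J=G_{\by,s}$. See \cite{BT72,KP23} for the first three and \cite[Proposition 3 and Remark 4]{HR08} for the last.
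\begin{itemize}
\item[(P1)] For unipotent $\Psi$, the product map $\prod_{\alpha\in\Psi}(J\cap G^\alpha)\to J_\Psi$ is bijective, in any order. If $K^{r+}\subseteq J\subseteq K$, the same holds for the images in $G_r$.
\item[(P2)] If $s\neq0$ or $J$ is an Iwahori subgroup, then $J=J_\Delta(J\cap T)J_{-\Delta}$ for every positive system $\Delta$.
\item[(P3)] For Iwahori subgroups $I,I'\subseteq K$ we have $G=\bigsqcup_{z\in\tW}IzI'$, and $KzK$ is the union of the cells indexed by $W_\bx zW_\bx$.
\item[(P4)] The intersection of two parahoric subgroups is the group of integral points of a smooth affine group scheme with connected fibers.
\end{itemize}
If $F^n$ acts trivially on $X_*(T)$, then $T$ splits over $\brk^{F^n}$, and (P1)--(P3) also hold for the groups of $F^n$-fixed points. For $K$, $\CT(\CO_\brk)$ and the groups $J_\Psi\subseteq K$, taking fixed points commutes with taking images in $G_r$.

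\begin{lemma}\label{product}
Let $J=G_{\by,s}$ and $J'=G_{\by',s}$ both be as in {\rm(P2)}. There is a positive system $\Delta$ such that
\[JJ'=J_\Delta\,(J\cap T)\,J'_{-\Delta}\quad\text{and}\quad J\cap J'=J'_\Delta\,(J\cap T)\,J_{-\Delta}.\]
The same holds for $F^n$-fixed points if $F^n$ acts trivially on $X_*(T)$.
\end{lemma}
\begin{proof}
Choose $\Delta$ with $\alpha(\by-\by')\geq0$ for all $\alpha\in\Delta$. Then $J'_\Delta\subseteq J_\Delta$ and $J_{-\Delta}\subseteq J'_{-\Delta}$. Applying (P2) to $J$ and then to $J'$ gives $JJ'=J_\Delta J'=J_\Delta(J\cap T)J'_{-\Delta}$. The second formula follows from (P2) and the injectivity of the product map $U_\Delta\times T\times U_{-\Delta}\to G$.
\end{proof}

\subsection{Convex Borel subgroups}\label{subsec:convex}
Let $B=TU$ be a Borel subgroup with positive system $\Phi^+$, and put $\Phi^-=-\Phi^+$. Since $T$ is elliptic, every $F$-orbit in $\Phi$ has sum zero. So for $\alpha\in\Phi^+$ there is a least integer $n_\pm(\alpha)\geq1$ with $F^{\pm n_\pm(\alpha)}(\alpha)\in\Phi^-$. One calls $B$ \emph{convex} if, for both signs,
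\[n_\pm(\alpha+\beta)\leq\max\{n_\pm(\alpha),n_\pm(\beta)\}\quad\text{whenever }\alpha,\beta,\alpha+\beta\in\Phi^+.\]
For $m\geq0$ put
\[\Psi_m=\{-\alpha;\ \alpha\in\Phi^+,\ n_-(\alpha)\leq m\}=\Phi^-\cap(F\Phi^+\cup\dots\cup F^m\Phi^+).\]
Then $\Psi_0=\emptyset$, and $\Psi_m=\Phi^-$ for large $m$. Sorting the roots $\beta\in\Psi_{m+1}$ by the sign of $F^{-1}\beta$ gives
\begin{equation}\label{recursion}
\Psi_{m+1}=\Psi_1\sqcup(F\Psi_m\cap\Phi^-).
\end{equation}
If $B$ is convex, then every $\Psi_m$ is unipotent. This is all we use about convexity.

\subsection{Deep level Deligne-Lusztig representations}
The group $G_r^F\times T_r^F$ acts by left and right multiplication on
\[X=\{g\in G_r;\ g^{-1}F(g)\in FU_r\}.\]
A character $\phi:T^F\to\Lambda^\times$ of depth at most $r$ induces a character of $T_r^F$, and one defines
\[R_B(\phi)=H_c^*(X,\Lambda)[\phi]=\sum_i(-1)^iH^i_c(X,\Lambda)[\phi].\]
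This is inflated to $K^F$ and extended to $Z^FK^F$ by letting $Z^F$ act through $\phi$. We let $T_r^F$ act on cohomology by pull-back. The opposite convention inverts $\phi$ and $\phi'$, which does not affect Theorem \ref{main}.

The character of $H_c^*(X,\Lambda)$ takes integer values \cite[Proposition 3.3]{DL76}. So this virtual module is self-dual, and $R_B(\phi)^\vee=R_B(\phi^{-1})$.

\section{The intertwining space}\label{sec:inter}
From now on $B,B',\phi,\phi',w$ are as in Theorem \ref{main}. Objects attached to $(B',\phi')$ carry a prime. Put $D=W_\bx z_wW_\bx$.

Fix $n_0\geq1$ such that $F^{n_0}$ acts trivially on $X_*(T)$. For each $z\in D$ choose a representative $\dz\in N_T$ fixed by $F^{n_0}$. By Lang's theorem for $\CT$, we may and do assume that $F(\dz)=\dz$ whenever $F(z)=z$.

\emph{The integer $n$ runs through the sequence $n_0\cdot j!$ for $j\geq1$, and all limits are $\ell$-adic limits along this sequence.} The unit group of a finite extension of $\mathbb Q_\ell$ is profinite, so $u^{j!}\to1$ for every $\ell$-adic unit $u\in\Lambda$. In particular $q^n\to1$.

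\subsection{The variety $\Sigma$}
Put
\[H=G_r\times G_r,\qquad S=T_r\times T_r,\qquad V=FU_r\times FU'_r,\]
and let $\theta$ be the character $\phi\boxtimes\phi'^{-1}$ of $S^F$. The group $H$ acts transitively from the right on the set
\[\Omega=K^{r+}\backslash KwK/K^{r+},\qquad y\cdot(g,g')=g^{-1}yg'.\]
The stabilizer of $w$ is the image $P$ of the homomorphism $K\cap{}^wK\to H$, $g\mapsto(g,w^{-1}gw)$. It is connected by (P4). We set
\[\Sigma=P^F\backslash(X\times X').\]

\begin{lemma}\label{euler}
We have $\dim I_w(R_B(\phi),R_{B'}(\phi'))=\lim_n\tr(F^n,H_c^*(\Sigma,\Lambda)[\theta])$.
\end{lemma}
\begin{proof}
The kernel of $K\cap{}^wK\to P$ is $K^{r+}\cap{}^wK^{r+}$. It is $K$-conjugate to $K^{r+}\cap{}^{\dz}K^{r+}$ for $z\in D$, so by Lemma \ref{product} and (P1) it is an inverse limit of connected algebraic groups. Hence its Lang map is surjective, and $K^F\cap{}^wK^F$ maps onto $P^F$. By duality and the K\"unneth formula,
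\[\dim I_w(R_B(\phi),R_{B'}(\phi'))=\dim\bigl(R_B(\phi)\boxtimes R_{B'}(\phi'^{-1})\bigr)^{P^F}=\dim H_c^*(\Sigma,\Lambda)[\theta].\]
The map $F^{n_0}$ acts invertibly on $H_c^i(\Sigma,\mathbb Z_\ell)$, so its eigenvalues are $\ell$-adic units. Thus every eigenvalue of $F^n$ tends to $1$.
\end{proof}

Consider the set
\[\tSigma=\{(y,b)\in\Omega\times SV;\ F(y)=y\cdot b\},\]
on which $S$ acts by $(y,b)\cdot s=(y\cdot s,s^{-1}bF(s))$. Let $\tau:\tSigma\to S$ send $(y,b)$ to the $S$-component of $b$. Then $\tau(\xi\cdot s)=\tau(\xi)s^{-1}F(s)$.

\begin{lemma}\label{points}
The map $h\mapsto(w\cdot h,h^{-1}F(h))$ identifies the points of $\Sigma$ with $\tau^{-1}(1)$, compatibly with $S^F$ and $F^n$.
\end{lemma}
\begin{proof}
Two elements of $X\times X'$ have the same image if and only if they differ on the left by an element of $P\cap H^F$. Let $(w\cdot h,v)\in\tau^{-1}(1)$ with $h\in H$. Then $hvF(h)^{-1}\in P$, and by Lang's theorem it equals $g^{-1}F(g)$ for some $g\in P$. The element $gh$ lies in $X\times X'$ and maps to $(w\cdot h,v)$.
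\end{proof}

\subsection{The operator $\Theta$}
Put $\Gamma=G_r^{F^n}$. Since $P$ is connected, $\Omega^{F^n}=w\cdot H^{F^n}$. Let
\[\CH=\Lambda[\Omega^{F^n}]\]
be the vector space with this finite basis. It is a $\Lambda[\Gamma]$-bimodule. The map $F$ permutes $\Gamma$ and $\Omega^{F^n}$, and we extend it linearly to $\Lambda[\Gamma]$ and $\CH$.

Let $N:T_r^{F^n}\to T_r^F$ be the norm $t\mapsto tF(t)\cdots F^{n-1}(t)$, which is surjective by Lang's theorem. Put $\chi=\phi\circ N$ and $\chi'=\phi'\circ N$. For a subgroup $A\subseteq K$, let $[A]\in\Lambda[\Gamma]$ be the average of the elements in the image of $A^{F^n}$. Define
\[e_\chi=\frac1{|T_r^{F^n}|}\sum_{t\in T_r^{F^n}}\chi(t)^{-1}t,\qquad e=e_\chi[K_{\Phi^+}],\qquad e'=e_{\chi'}[K_{\Phi'^+}].\]
The idempotents $e_\chi$ and $e_{\chi'}$ are fixed by $F$ and commute with every $[J_\Psi]$. Finally, let
\[\Theta:\CH\to\CH,\qquad h\mapsto e\,F(h)\,e'.\]

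\begin{proposition}\label{trace}
We have $\dim I_w(R_B(\phi),R_{B'}(\phi'))=\lim_n\tr(\Theta,\CH)$.
\end{proposition}
\begin{proof}
We count the set $Y=\{(\sigma,s)\in\Sigma\times S;\ \sigma\cdot s\in\tSigma^{F^n}\}$ in two ways, using Lemma \ref{points} and Lang's theorem for $S$. First, $\tau(\sigma\cdot s)=s^{-1}F(s)$, so each $\xi\in\tSigma^{F^n}$ equals $\sigma\cdot s$ for exactly $|S^F|$ elements of $Y$. Second, for $(\sigma,s)\in Y$ put
\[t=s^{-1}F^n(s)=N(\tau(\sigma\cdot s))\in S^F.\]
Then $F^n(\sigma)\cdot t=\sigma$, and each pair $(\sigma,t)\in\Sigma\times S^F$ with this property comes from exactly $|S^{F^n}|$ elements of $Y$.

For $t\in S^F$ the map $tF^n$ is a Frobenius map of $\Sigma$, so its trace on $H_c^*(\Sigma,\Lambda)$ is its number of fixed points. Summing $\theta(t)^{-1}$ over $Y$, we obtain
\[\tr(F^n,H_c^*(\Sigma,\Lambda)[\theta])=\frac1{|S^F|}\sum_{t\in S^F}\theta(t)^{-1}|\Sigma^{tF^n}|=\frac1{|S^{F^n}|}\sum_{\xi\in\tSigma^{F^n}}\theta(N\tau(\xi))^{-1}.\]
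Write $\xi=(y,(b_1,b_2^{-1}))$. The last sum then runs over the $F^n$-fixed triples $(y,b_1,b_2)\in\Omega\times FB_r\times FB'_r$ with $b_1F(y)b_2=y$. Its summand is $\chi(b_1)^{-1}\chi'(b_2)^{-1}$, where $\chi,\chi'$ are inflated from the torus. Hence the right-hand side is $|V^{F^n}|$ times the trace on $\CH$ of
\[h\mapsto F(e)F(h)F(e')=F(ehe').\]
This operator and $\Theta$ are the composites of $F$ and $h\mapsto ehe'$ in the two orders, so they have the same trace. As $|V^{F^n}|=q^{n\dim V}\to1$, we conclude by Lemma \ref{euler}.
\end{proof}

\section{Reduction to the subspace $\CH^\flat$}\label{sec:red}
We compute with three rules. First, $[A_1][A_2]=[A_2][A_1]=[A_1]$ if $A_2\subseteq A_1$. Second, $[A_1]$ and $[A_2]$ commute if $A_1$ normalizes $A_2$. Third, by (P1),
\begin{equation}\label{split}
[J_{\Psi\sqcup\Xi}]=[J_\Psi][J_\Xi]\quad\text{if $\Psi$, $\Xi$ and $\Psi\sqcup\Xi$ are unipotent.}
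\end{equation}
Define
\[a=e\,[K^+_{\Phi^-}],\qquad a'=[K^+_{\Phi'^-}]\,e',\qquad \CH^\flat=a\,\CH\,a'.\]

\subsection{A nilpotence result}
The next proposition is the only place where convexity enters.

\begin{proposition}\label{nilpotent}
The operator $\Theta$ preserves $\CH^\flat$ and is nilpotent on $\CH/\CH^\flat$. In particular, $\tr(\Theta,\CH)=\tr(\Theta,\CH^\flat)$.
\end{proposition}
\begin{proof}
The sets $\Psi_m$ and $\Psi'_m$ are unipotent, so we can put $a_m=e[K^+_{\Psi_m}]$ and $a'_m=[K^+_{\Psi'_m}]e'$. Since $F\Phi^+=(F\Phi^+\cap\Phi^+)\sqcup\Psi_1$, we have
\begin{align*}
e\,F(a_m)&=e\,[K_{F\Phi^+}]\,[K^+_{F\Psi_m}]=e\,[K_{\Psi_1}]\,[K^+_{F\Psi_m}]\\
&=e\,[K_{\Psi_1}]\,[K^+_{\Psi_1}]\,[K^+_{F\Psi_m\cap\Phi^-}]\,[K^+_{F\Psi_m}]\\
&=e\,[K_{\Psi_1}]\,[K^+_{\Psi_{m+1}}]\,[K^+_{F\Psi_m}]\\
&=a_{m+1}\,[K_{\Psi_1}]\,[K^+_{F\Psi_m}].
\end{align*}
The third line uses \eqref{recursion} and \eqref{split}. The last line holds because $K_{\Psi_1}$ normalizes both $K^+$ and $U_{\Psi_{m+1}}$. The same computation, read from right to left, gives $F(a'_m)e'\in\Lambda[\Gamma]a'_{m+1}$. Hence
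\[\Theta(\CH)\subseteq a_0\CH a'_0,\qquad\Theta(a_m\CH a'_m)\subseteq a_{m+1}\CH a'_{m+1}.\]
For all large $m$ we have $a_m=a$ and $a'_m=a'$, which gives both claims.
\end{proof}

\subsection{The Bruhat cells}
Let $I=(K\cap B)K^+$ and $I'=(K\cap B')K^+$. These are Iwahori subgroups, and $I_{\Phi^+}=K_{\Phi^+}$, $I_{\Phi^-}=K^+_{\Phi^-}$. Thus
\[a=e_\chi[I_{\Phi^+}][I_{\Phi^-}],\qquad a'=[I'_{\Phi'^-}][I'_{\Phi'^+}]e_{\chi'}.\]
For $z\in D$ let $C_z$ be the image of $I^{F^n}\dz I'^{F^n}$ in $\Omega$. By (P3), the set $\Omega^{F^n}=w\cdot H^{F^n}$ is the disjoint union of the $C_z$. Hence
\[\CH^\flat=\bigoplus_{z\in D}\CH_z^\flat,\qquad\text{where }\ \CH^\flat_z=a\,\Lambda[C_z]\,a'\subseteq\Lambda[C_z].\]
Put $D_0=\{z\in D;\ {}^z\chi'=\chi\}$. This set does not depend on $n$, because the norm $T_r^{F^n}\to T_r^{F^{n_0}}$ is surjective and commutes with $\tW$.

\begin{proposition}\label{line}
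For $z\in D$ we have $\dim\CH^\flat_z\leq1$, and $\CH_z^\flat=0$ unless $z\in D_0$.
\end{proposition}
\begin{proof}
Lemma \ref{product}, applied to $I$ and ${}^{\dz}I'$, gives positive systems $\Delta$ and $\Delta'$ with
\[C_z=I_\Delta^{F^n}\,T_r^{F^n}\,\dz\,(I'_{\Delta'})^{F^n}.\]
By \eqref{split} we have $[I_\Delta]=[I_{\Delta\cap\Phi^+}][I_{\Delta\cap\Phi^-}]$, and therefore
\[[I_{\Phi^+}][I_{\Phi^-}]=[I_{\Phi^+}][I_\Delta][I_{\Phi^-}].\]
So $a=e[I_\Delta][I_{\Phi^-}]$, and likewise $a'=[I'_{\Phi'^-}][I'_{\Delta'}]e'$. It follows that
\[\CH^\flat_z\subseteq e[I_\Delta]\,\Lambda[C_z]\,[I'_{\Delta'}]e'=\Lambda\cdot e[I_\Delta]\,(e_\chi\dz e_{\chi'})\,[I'_{\Delta'}]e'.\]
Finally, $e_\chi\dz e_{\chi'}=e_\chi e_{{}^z\chi'}\dz$ vanishes unless ${}^z\chi'=\chi$.
\end{proof}

\section{The dimension formula}\label{sec:dim}
Let $z\in D_0$. By Lemma \ref{product}, an element of $T$ lying in $K^{r+}\cdot{}^{\dz}K^{r+}$ lies in $K^{r+}$. So the map $T_r\to\Omega$, $t\mapsto t\dz$, is injective. We can therefore define a linear form $\lambda_z:\CH\to\Lambda$ by
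\[\lambda_z(t\dz)=\chi(t)\ \text{ for }t\in T_r^{F^n},\qquad\lambda_z(y)=0\ \text{ for all other }y\in\Omega^{F^n}.\]
It vanishes on $\Lambda[C_{z'}]$ for $z'\neq z$. Since ${}^z\chi'=\chi$, it satisfies
\begin{equation}\label{equivariant}
\lambda_z(tht')=\chi(t)\lambda_z(h)\chi'(t')\qquad(t,t'\in T_r^{F^n},\ h\in\CH).
\end{equation}
In the limit, $\lambda_z$ does not see averages over unipotent groups.

\begin{lemma}\label{limit}
Let $\nu\in\{\dz,F(\dz)\}$ and $0\leq i\leq m$. Let $A_1,\dots,A_m$ be groups of the form $K_\Psi$ or $K^+_\Psi$ with $\Psi$ unipotent, not depending on $n$. Then
\[\lambda_z\bigl([A_1]\cdots[A_i]\,\nu\,[A_{i+1}]\cdots[A_m]\bigr)-\lambda_z(\nu)\longrightarrow0.\]
\end{lemma}
\begin{proof}
Let $M$ be the Cartesian product of the images of $A_1^{F^n},\dots,A_m^{F^n}$ in $\Gamma$. The first term is the mean value on $M$ of the function
\[f(u_1,\dots,u_m)=\lambda_z(u_1\cdots u_i\,\nu\,u_{i+1}\cdots u_m),\]
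whose values are zero or roots of unity.

Fix $\mu\in X_*(T)$ which is divisible by $|T_r^F|$ and orthogonal to no root, and put $d=\prod_{\alpha\in\Phi}|\langle\alpha,\mu\rangle|$. View $\mathbb F_{q^n}^\times$ inside $\CO_\brk^\times$ by the Teichm\"uller lift. Let $c\in\mathbb F_{q^n}^\times$ act on $M$ by conjugating the first $i$ entries by $s=\mu(c)$ and the others by $s'=\nu^{-1}s\nu$. This replaces the argument $y$ of $\lambda_z$ by $sys'^{-1}$. Both $s$ and $s'$ are $|T_r^F|$-th powers in $T_r^{F^n}$, so $\chi(s)=\chi'(s')=1$. By \eqref{equivariant}, $f$ is constant on orbits.

In the root coordinates of (P1), $c$ multiplies each coordinate by $c^{\langle\alpha,\mu\rangle}$ for some root $\alpha$. If $c^d\neq1$, then every $c^{\langle\alpha,\mu\rangle}-1$ is a unit, so $c$ fixes only $(1,\dots,1)$. Hence the stabilizer of any other point has order dividing $d$, and the size of its orbit lies in $\frac{q^n-1}d\,\mathbb Z$. It follows that both
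\[|M|-1\qquad\text{and}\qquad\sum_{u\in M}f(u)-\lambda_z(\nu)\]
lie in $\frac{q^n-1}d\,\overline{\mathbb Z}_\ell$. They tend to $0$ because $q^n\to1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $z\in D_0$ put $h_z=a\dz a'\in\CH_z^\flat$, so that
\[\Theta(h_z)=e\,F(a)\,F(\dz)\,F(a')\,e'.\]
When we apply $\lambda_z$ to $h_z$ or $\Theta(h_z)$, the factors $e_\chi$ and $e_{\chi'}$ can be moved to the two ends and dropped, by \eqref{equivariant}. If $F(z)=z$ then $F(\dz)=\dz$, and otherwise $F(\dz)$ lies outside the cell $C_z$. So Lemma \ref{limit} gives
\[\lambda_z(h_z)\longrightarrow1,\qquad\lambda_z(\Theta(h_z))\longrightarrow\begin{cases}1&\text{if }F(z)=z,\\0&\text{otherwise.}\end{cases}\]
In particular, for large $n$ all $h_z$ are nonzero, and by Proposition \ref{line} they form a basis of $\CH^\flat$. Since $\lambda_z(h_{z'})=0$ for $z'\neq z$, we obtain
\[\tr(\Theta,\CH^\flat)=\sum_{z\in D_0}\frac{\lambda_z(\Theta(h_z))}{\lambda_z(h_z)}\longrightarrow|D_0\cap D^F|.\]
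By Propositions \ref{trace} and \ref{nilpotent}, this limit is $\dim I_w(R_B(\phi),R_{B'}(\phi'))$. An element $z\in D^F$ commutes with the surjective map $N$, so it lies in $D_0$ if and only if ${}^z\phi'$ and $\phi$ agree on $T_r^F$, that is, on $\CT(\CO_k)$.
\end{proof}

\section{Supercuspidal representations}\label{sec:cusp}
Let $[\bx]$ be the image of $\bx$ in the reduced building, and $\widetilde K$ its stabilizer in $G(k)$. The group $\widetilde K$ is open and compact modulo $Z^F$. It normalizes $K^F$ and contains $Z^FK^F$ with finite index. Since $T$ is elliptic, $[\bx]$ is the only $F$-fixed point of the reduced apartment, so $\tW^F$ fixes $[\bx]$.

We use the standard criterion: if an irreducible smooth representation $\sigma$ of $\widetilde K$ is intertwined only by elements of $\widetilde K$, then $\cind_{\widetilde K}^{G(k)}\sigma$ is irreducible and supercuspidal. See \cite[\S11.4]{BH06}, whose proof applies to any reductive group.

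\begin{proof}[Proof of Theorem \ref{cusp}]
Suppose $I_w(\rho,\rho)\neq0$. By Theorem \ref{main},
\begin{equation}\label{support}
w\in KzK\ \text{ for some $z\in\tW^F$ fixing $\phi|_{\CT(\CO_k)}$.}
\end{equation}
In particular $w\in\widetilde K$.

The representation $\widetilde\rho=\Ind_{Z^FK^F}^{\widetilde K}\rho$ is finite-dimensional and $Z^F$ acts on it by a character, so it is semisimple. Let $\sigma$ be an irreducible summand. Then $\sigma|_{K^F}$ embeds in a sum of $\widetilde K$-conjugates of $\rho$. If $g\in G(k)$ intertwines $\sigma$, then $I_w(\rho,\rho)\neq0$ for some $w\in\widetilde Kg\widetilde K$, and so $g\in\widetilde K$. The criterion now gives the first statement.

Assume the hypothesis of the second statement. As $W_\bx$ embeds in the finite Weyl group, Corollary \ref{Mackey} shows that $\rho=\pm R(\phi)$ is irreducible for one choice of sign. Let $w\in\widetilde K$ satisfy ${}^w\rho\cong\rho$. The element $z$ in \eqref{support} has trivial image in the finite Weyl group, so it lies in $X_*(T)^F$. Since $T$ is elliptic, $z$ has a representative in $Z^F$, and hence $w\in Z^FK^F$. By Clifford theory $\widetilde\rho$ is irreducible, and therefore so is $\pi(\phi)$.
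\end{proof}

\end{document}
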